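\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Large gaps in the random sieve model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banks, Ford and Tao determined the almost sure size of the largest gap
in their random sieve model of the primes, in terms of an extremal
quantity from the interval sieve. We give a short proof of their
theorem. The original argument shows that the number of survivors is
concentrated at each of several stages of the sieve. We instead bound
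directly the probability that a given set is covered, by a single
induction on the number of primes.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Banks, Ford and
Tao~\cite{BFT} on the largest gap
\[
G_\cR(x):=\max\{b-a:[a,b]\subset[1,x],\ [a,b]\cap\cR=\varnothing\}
\]
in a random set $\cR$ that models the primes. From number theory we use
the estimates of Chebyshev and Mertens and three classical sieve bounds,
all of which are also inputs to~\cite{BFT}. From probability we quote
only Chebyshev's inequality and the Borel--Cantelli lemma.

\subsection{The models of Cram\'er and Granville}
Cram\'er~\cite{Cr} kept each integer $n\ge3$ independently with
probability $1/\log n$. In his set, the ratio of the largest gap up to
$x$ to $\log^2x$ almost surely has upper limit $1$. Granville~\cite{Gr}
first discarded the integers with a small prime factor. Some intervals
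then start with unusually few candidates, and the gaps become longer by
a factor of at least
\[
\xi:=2e^{-\gamma}=1.1229\ldots.
\]
In both models, independence makes it easy to compute the probability
that an interval is empty.

\subsection{The random sieve model}
For each prime $p$, let $R_p$ be a uniformly random residue class
modulo $p$, these classes being independent. Write
\[
\cS_t:=\Z\setminus\bigcup_{p\le t}R_p,
\qquad
\Theta_t:=\prod_{p\le t}\Big(1-\frac1p\Big).
\]
For $t\ge e^2$, let $z(t)$ be the largest prime with
$1/\Theta_{z(t)}\le\log t$. The model of~\cite{BFT} is
\[
\cR:=\{n\ge e^2:n\in\cS_{z(n)}\}.
\]
One class $R_p$ can remove many elements of an interval at once, so the
events $n\in\cR$ are no longer independent.

\subsection{The largest gap}
Define
\[
W_y:=\min\big|[0,y]\cap\cS_{(y/\log y)^{1/2}}\big|,
\qquad
g(u):=\max\{y\ge2:W_y\log y\le u\},
\]
where the minimum runs over all possible values of the classes $R_p$.

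\begin{theorem}[Largest gap in the model; {\cite[Theorem 1.1]{BFT}}]
\label{thm:main}
Let $0<\eps<\xi$. Almost surely, every sufficiently large $x$ satisfies
\[
g\big((\xi-\eps)\log^2x\big)\le G_\cR(x)\le g\big((\xi+\eps)\log^2x\big).
\]
\end{theorem}

\subsection{Comparison with the original proof}
Take an interval of length $y=(\log x)^{2+o(1)}$, and let $A$ be what
remains of it after sieving by the primes up to $w=(y/\log y)^{1/2}$.
The difficulty is to estimate the probability that the primes in
$(w,z(x)]$ remove all of $A$. In \cite[Sections 5 and 6]{BFT}, six lemmas
follow the number of survivors through five ranges of primes.

\begin{center}
\medskip
\begin{tabular}{ll}
\hline
Range ending at & Method in \cite{BFT}\\
\hline
$\log x\,\log_3x$ & upper bound sieve\\
$\log x\,(\log_2x)^2$ & large sieve and Bennett's inequality\\
$y^{4/3}$ & a martingale and Azuma's inequality\\
$y^8$ & enumeration of bipartite graphs, binomial tails\\
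$z(x)$ & combinatorial expansions for one and for two intervals\\
\hline
\end{tabular}
\medskip
\end{center}

Our Lemma~\ref{lem:up} treats all five ranges together. It bounds the
probability of covering $A$ by the value it would have for independent
points, times one correction factor $K_p$ for each prime. The average
effect of $p$ is absorbed exactly into the main term, so $K_p$ records
only the chance that $R_p$ contains two or more points of $A$. In
particular, $K_p=1$ for $p>y$. A single estimate for $K_p$, valid for all
$p>w$, then gives the upper bound in Theorem~\ref{thm:main}.

For the lower bound, \cite{BFT} controls the number of survivors in each
of $x^{1-o(1)}$ intervals simultaneously, which again requires
exponential tail bounds. By convexity it is enough to control the
\emph{average} number of survivors, and Chebyshev's inequality does
this. The estimate needed for pairs of intervals is another case of
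Lemma~\ref{lem:up}.

\subsection{Plan of the paper}
Section~\ref{sec:back} describes what we owe to earlier work, and
Section~\ref{sec:prelim} states the sieve bounds. We prove two covering
inequalities in Section~\ref{sec:cover} and deduce
Theorem~\ref{thm:main} in Section~\ref{sec:gap}.

\section{Background and remarks}\label{sec:back}

\subsection{Ideas taken from the original proof}
No lemma of \cite{BFT} is assumed, but we keep the outline of that paper:
a union bound in one direction, and in the other a second moment argument
along a progression of extremally sieved intervals. The use of such
progressions goes back to Maier~\cite{Ma} and Granville~\cite{Gr}. We
also borrow from \cite{BFT} the idea of bounding the size of $|A\cap R_p|$
by the upper bound sieve and its variance by the large sieve, and the
observation that few large primes can act on two given intervals at once.

Our aim is Theorem~\ref{thm:main} alone. We do not treat the results of
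\cite{BFT} on the Hardy--Littlewood conjectures. The exceptional
probability in our Theorem~\ref{thm:down} is larger than the one in the
corresponding intermediate step of \cite{BFT}; this costs nothing in
Theorem~\ref{thm:main}.

\subsection{Related work}
The case $\cP_0=\cP$ of Lemma~\ref{lem:up} is the familiar negative
dependence of occupied bins \cite{JP,DR}. The general case has the shape
of Suen's inequality (see~\cite{Ja}), and our estimate for $K_p$ is the
usual Taylor expansion behind inequalities such as Bennett's~\cite{Be}.
For the same random sieve, Tao~\cite[Section 3]{Tao} studied the parity of
the number of survivors by a prime-by-prime recursion, together with a
variance calculation similar to the one leading to \eqref{eq:avg} below.
Jha~\cite{Jha} has developed the concentration method of \cite{BFT} further,
in order to study Poisson statistics in shorter intervals.

\section{Preliminaries}\label{sec:prelim}

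\subsection{Notation}
The letter $p$ denotes a prime, $\log_k$ is the $k$-fold iterated
logarithm, and $\V$ is the variance. For a finite set $\cP$ of primes we
put $\Theta(\cP):=\prod_{p\in\cP}(1-1/p)$, and we write
$\Theta_{s,t}:=\Theta_t/\Theta_s$. Let $A$ be a finite set of integers.
We say that $\cP$ \emph{covers} $A$ if $A\subset\bigcup_{p\in\cP}R_p$,
and that $p$ \emph{separates} $A$ if the elements of $A$ are distinct
modulo $p$.

Directly from the definition of $W_y$, we have
\begin{equation}\label{eq:lip}
W_{y'}\le W_y+1\qquad(3\le y\le y'\le y+1).
\end{equation}
We take $a,b,y$ to be integers in the definitions of $G_\cR$ and
$g$.\footnote{Using real variables and suprema gives an equivalent
theorem. It increases $G_\cR$ by at most $2$, while \eqref{eq:lip} and
Lemma~\ref{lem:W} show that both $g(u)+2$ and the real-variable version
of $g(u)$ lie between $g(u)$ and $g(u+O(\log u))$. These changes are
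absorbed by $\eps$.}

\subsection{Sieve inequalities}
The following three results are deterministic. The first shows in
particular that $g(u)$ is finite.

\begin{lemma}[Interval sieve; Iwaniec \cite{Iw}, {\cite[Theorem 12.14]{FI}}]
\label{lem:W}
For large $y$,
\[
\frac{y\log_2y}{\log^2y}\ll W_y\ll\frac{y}{\log y}.
\]
\end{lemma}

The upper bound here is a special case of the next lemma.

\begin{lemma}[Upper bound sieve; {\cite[Theorem 3.8]{MV}}]
\label{lem:sieve}
Let $2\le w\le H$. If one residue class modulo each prime $p\le w$ is
removed from an interval of length at most $H$, then $O(H/\log w)$
integers remain.
\end{lemma}

\begin{lemma}[Large sieve; \cite{Mo}, {\cite[(9.18)]{FI}}]
\label{lem:large}
If $A$ is contained in a set of $H$ consecutive integers and $T\ge1$, then
\[
\sum_{p\le T}p^2\,\V|A\cap R_p|
=\sum_{p\le T}p\sum_{a\bmod p}\Big(|A\cap(a+p\Z)|-\frac{|A|}p\Big)^2
\le(H+T^2)|A|.
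\]
\end{lemma}

\section{Covering by random residue classes}\label{sec:cover}

A single integer is covered by $\cP$ with probability $1-\Theta(\cP)$.
We compare the probability of covering a finite set $A$ with
$(1-\Theta(\cP))^{|A|}$.

\begin{lemma}[Covering, upper bound]\label{lem:up}
Suppose that every prime in $\cP_0\subset\cP$ separates $A$, and that
$2\Theta(\cP_0)\le r\le1$. Put
\[
X_p:=|A\cap R_p|,\qquad K_p:=\E\big((1+r)^{X_p}-rX_p\big).
\]
Then
\[
\PR(\cP\text{ covers }A)\le(1-\Theta(\cP))^{|A|}
\prod_{p\in\cP\setminus\cP_0}K_p.
\]
\end{lemma}

\begin{proof}
For real $\rho\ge0$ and integers $m\ge0$, the function
\[
f(\rho,m):=(1+\rho)^m-\rho m=1+\sum_{i\ge2}\binom mi\rho^i
\]
is nondecreasing in each variable and equals $1$ when $m\le1$. Hence
$K_p\ge1$, with equality for $p\in\cP_0$.

List $\cP$ as $p_1,p_2,\ldots$, beginning with the elements of $\cP_0$
(which is nonempty), and put $\theta_j:=\Theta(\{p_1,\ldots,p_j\})$. We
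show by induction on $j$ that
\begin{equation}\label{eq:ind}
\PR(\{p_1,\ldots,p_j\}\text{ covers }B)
\le(1-\theta_j)^{|B|}K_{p_1}\cdots K_{p_j}
\qquad\text{for all }B\subset A.
\end{equation}
For $j=1$ the right side is $p_1^{-|B|}$, and the left side is $1$,
$1/p_1$ or $0$ according as $|B|=0$, $|B|=1$ or $|B|\ge2$.

Assume \eqref{eq:ind}, and put $p:=p_{j+1}$, $Y:=|B\cap R_p|$ and
$\rho:=\theta_j/(1-\theta_j)$. If $p\in\cP_0$, then $Y\le1$. Otherwise
$\theta_j\le r/2\le1/2$, so that $\rho\le r$. As $Y\le X_p$, in both
cases we have $\E f(\rho,Y)\le K_p$. Since $\E Y=|B|/p$, this gives
\[
\E(1+\rho)^Y\le K_p+\frac{\rho|B|}p\le K_p\Big(1+\frac\rho p\Big)^{|B|}.
\]
Now $(1-\theta_j)(1+\rho)=1$ and
$(1-\theta_j)(1+\rho/p)=1-\theta_{j+1}$. Therefore
\[
\E(1-\theta_j)^{|B\setminus R_p|}
=(1-\theta_j)^{|B|}\,\E(1+\rho)^Y\le(1-\theta_{j+1})^{|B|}K_p.
\]
Conditioning on $R_p$ and applying \eqref{eq:ind} to $B\setminus R_p$,
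we obtain \eqref{eq:ind} for $j+1$.
\end{proof}

Deleting a prime $p$ from $\cP$ increases $\Theta(\cP)$ by at most $1/p$.
So if $\cP'$ is obtained from $\cP$ by deleting at most $k$ primes, all
larger than $v$, then
\begin{equation}\label{eq:delete}
\Theta(\cP')\le\Theta(\cP)+k/v.
\end{equation}

\begin{lemma}[Covering, lower bound]\label{lem:down}
Suppose that every prime in $\cP$ exceeds $v$ and separates $A$, that
$k:=|A|\le v/2$, and that $\Theta(\cP)\le1/2$. Then
\[
\PR(\cP\text{ covers }A)\ge(1-2k^2/v)(1-\Theta(\cP))^k.
\]
\end{lemma}

\begin{proof}
Write $A=\{b_1,\ldots,b_k\}$ and let $0\le j<k$. Condition on
$b_1,\ldots,b_j$ being covered and, for each $i\le j$, on the least prime
$q_i\in\cP$ with $b_i\in R_{q_i}$. This restricts each class $R_p$
separately, so the classes remain independent. For
$p\in\cP\setminus\{q_1,\ldots,q_j\}$ the only restrictions have the form
$b_i\notin R_p$ with $i\le j$. None of them excludes the class of
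$b_{j+1}$, which therefore has conditional probability at least $1/p$.
By \eqref{eq:delete}, the point $b_{j+1}$ is covered with conditional
probability at least
\[
1-\Theta(\cP)-k/v\ge(1-2k/v)(1-\Theta(\cP)).
\]
Multiply these bounds over $j$ and use $(1-2k/v)^k\ge1-2k^2/v$.
\end{proof}

\section{The size of the largest gap}\label{sec:gap}

Fix $c>0$. For large $x$, put
\[
L:=\log x,\quad y:=g(c\,\xi L^2),\quad W:=W_y,\quad
w:=(y/\log y)^{1/2},\quad z:=z(x).
\]
Asymptotic notation refers to $x\to\infty$, and is uniform in everything
except $c$.

\begin{theorem}[Long gaps are unlikely]\label{thm:up}
If $c>1$, then $\PR(G_\cR(x)\ge y)\le x^{1-c+o(1)}$.
\end{theorem}

\begin{theorem}[Slightly shorter gaps are likely]\label{thm:down}
If $c<1$, then $\PR(G_\cR(3x)<y)\le L^{-1+o(1)}$.
\end{theorem}

We first record the sizes of the parameters. Clearly $y\to\infty$, and
the maximality of $y$ together with \eqref{eq:lip} gives
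$W\log y\le c\,\xi L^2<(W+1)\log(y+1)$. Thus $W\log y\sim c\,\xi L^2$, and
Lemma~\ref{lem:W} yields $w^2\log_2y\ll L^2\ll y$. It follows that
\begin{equation}\label{eq:sizes}
\log y\sim2\log L,\qquad W\asymp\frac{L^2}{\log L},\qquad
\frac{L}{\sqrt{\log L}}\ll w=o(L).
\end{equation}
The definition of $z$ gives $\Theta_z\sim1/L$. By Mertens' theorem,
$\log z\asymp L$ and $\Theta_w\sim\xi/\log y$, whence
\begin{equation}\label{eq:main}
W\Theta_{w,z}\sim cL.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
By the union bound, it suffices to show that each interval
$[n,n+y]\subset[1,x]$ with $n\in\Z$ misses $\cR$ with probability at most
$x^{-c+o(1)}$. Condition on the classes $R_p$ for $p\le w$. The set
$[n,n+y]\cap\cS_w$ has at least $W$ elements, so it contains a set $A$ of
exactly $W-7$ integers exceeding $e^2$. If the interval misses $\cR$,
then the set $\cP$ of primes in $(w,z]$ covers $A$.

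Apply Lemma~\ref{lem:up}, taking $\cP_0$ to be the set of primes in
$(y,z]$ and
\[
r:=2\Theta_{y,z}\asymp\frac{\log L}{L}.
\]
By \eqref{eq:main} we have $(1-\Theta_{w,z})^{|A|}\le x^{-c+o(1)}$, so it
remains to prove that
\begin{equation}\label{eq:goal}
\sum_{w<p\le y}\log K_p=o(L).
\end{equation}

Let $p>w$. The integers of $[n,n+y]$ in a given class modulo $p$ have
the form $a+mp$, with $m$ in an interval of length at most $y/w$.
Membership of $\cS_w$ excludes one class of $m$ modulo each prime up to
$w$. Lemma~\ref{lem:sieve} therefore gives $X_p\ll y/(w\log w)\ll w$.
Since $w=o(L)$, we have $rX_p=o(\log L)$, and in particular
$e^{rX_p}\le L^{1/2}$ for every value of $R_p$. Taylor's theorem at the
point $\mu_p:=\E(rX_p)=r|A|/p$ now gives
\[
K_p\le\E e^{rX_p}-\mu_p\le e^{\mu_p}-\mu_p+L^{1/2}r^2\,\V X_p.
\]
For $\mu\ge0$ we have $e^\mu-\mu\le e^{\mu^2}$: this is clear if
$\mu\ge1$, and follows from $e^\mu\le1+\mu+\mu^2$ otherwise. As
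$e^s+t\le e^{s+t}$ for $s,t\ge0$, we deduce that
\begin{equation}\label{eq:K}
\log K_p\le\mu_p^2+L^{1/2}r^2\,\V X_p.
\end{equation}

Since $r|A|\ll L$, Chebyshev's prime number estimate and
\eqref{eq:sizes} show that
\[
\sum_{p>w}\mu_p^2\ll\frac{L^2}{w\log w}\ll\frac{L}{\sqrt{\log L}}.
\]
For $T\ge w$, Lemma~\ref{lem:large} gives
\[
\sum_{T<p\le2T}\V X_p\le\frac{(y+1+4T^2)W}{T^2}\ll W\log y\ll L^2.
\]
The range $(w,y]$ lies in $O(\log L)$ such dyadic intervals, so the last
term of \eqref{eq:K} contributes $O(L^{1/2}\log^3L)$ in total. This
proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:down}]
Condition on the classes $R_p$ for $p\le w$, and let
$Q:=\prod_{p\le w}p$. Since $\log Q\asymp w$, we have $y<Q=x^{o(1)}$ by
\eqref{eq:sizes}. By the Chinese remainder theorem, there is a class of
integers $n$ modulo $Q$ for which the translates $R_p-n$, $p\le w$,
attain the minimum defining $W_y$. Let $\cN$ consist of the members of
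this class in $(x,2x]$. Then $|\cN|=x^{1-o(1)}$, the intervals $[n,n+y]$
with $n\in\cN$ are disjoint, and each contains exactly $W$ elements of
$\cS_w$. Put
\[
v:=y^3,\qquad A_n:=[n,n+y]\cap\cS_v,\qquad k_n:=|A_n|\le W\le y.
\]

We first bound the average of the $k_n$. Let
$\sigma:=\Theta_{w,v}\sim1/6$, so that $\E k_n=\sigma W$. Two distinct
integers of $[n,n+y]$ are congruent modulo at most two primes $p>w$,
because $w^3>y$. For every other $p$, they both avoid $R_p$ with
probability $1-2/p\le(1-1/p)^2$. Hence
\[
\E k_n^2\le\sigma W+\sigma^2W^2(1-1/w)^{-2},
\qquad\text{and so}\qquad \V k_n\ll W^2/w.
\]
By the Cauchy--Schwarz inequality, the average of the $k_n$ obeys the
same variance bound. Chebyshev's inequality shows that
\begin{equation}\label{eq:avg}
\frac1{|\cN|}\sum_{n\in\cN}k_n\le\Big(1+\frac1{\log L}\Big)\sigma W
\end{equation}
outside an event of probability $O(w^{-1}\log^2L)\le L^{-1+o(1)}$.

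Now condition on any classes $R_p$, $p\le v$, for which \eqref{eq:avg}
holds. Let $\cP$ be the set of primes in $(v,z]$, put
$\theta:=\Theta_{v,z}=o(1)$, and let $Z$ count the $n\in\cN$ for which
$\cP$ covers $A_n$. For such an $n$, the interval $[n,n+y]\subset(x,3x]$
misses $\cS_z$. It then misses $\cR$ too, since $z(t)\ge z$ for $t\ge x$.
It therefore suffices to prove that $\PR(Z=0)\ll1/L$.

By the convexity of $k\mapsto(1-\theta)^k$, followed by \eqref{eq:avg}
and \eqref{eq:main},
\[
\Lambda:=\sum_{n\in\cN}(1-\theta)^{k_n}
\ge|\cN|\,e^{-(1+o(1))\theta\sigma W}=x^{1-c+o(1)}.
\]
Lemma~\ref{lem:down} gives
\begin{equation}\label{eq:first}
\E Z\ge(1-2/y)\Lambda.
\end{equation}

For the second moment, let $m<n$ lie in $\cN$ and put $A:=A_m\cup A_n$.
Every $p\in\cP$ separates both $A_m$ and $A_n$, so $X_p\le2$. If $p$ does
not separate $A$, then it divides one of the $2y+1$ integers in
$[n-m-y,n-m+y]\subset[1,2x]$. There are $O(yL)$ such primes. By
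\eqref{eq:delete}, the set $\cP_0$ of the other primes in $\cP$ satisfies
$\Theta(\cP_0)\le\theta+O(yL/v)\le1/2$. We may thus apply
Lemma~\ref{lem:up} with $r=1$, in which case
\[
K_p=\E\big(2^{X_p}-X_p\big)=1+\PR(X_p=2)\le1+y/v.
\]
Since $y^2L/v=L/y\ll1/L$, we obtain
\[
\PR(\cP\text{ covers }A_m\cup A_n)\le(1+O(1/L))(1-\theta)^{k_m+k_n}.
\]
Summing over pairs and using \eqref{eq:first}, we find that
\[
\E\big(Z(Z-1)\big)\le(1+O(1/L))\Lambda^2\le(1+O(1/L))(\E Z)^2.
\]
As $c<1$, Chebyshev's inequality now gives
\[
\PR(Z=0)\le\frac{\V Z}{(\E Z)^2}\ll\frac1\Lambda+\frac1L\ll\frac1L.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:up} with $c\,\xi=\xi+\eps/2$ and
Theorem~\ref{thm:down} with $c\,\xi=\xi-\eps/2$, at the points
$x_j:=\exp(j^2)$. The exceptional probabilities are at most
$j^{-2+o(1)}$. By the Borel--Cantelli lemma, almost surely only finitely
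many of the exceptional events occur. In that case, for all large $j$ and
all $x\in[x_j,x_{j+1}]$,
\[
g\big((\xi-\tfrac\eps2)(j-1)^4\big)\le G_\cR(3x_{j-1})\le G_\cR(x)
\le G_\cR(x_{j+1})\le g\big((\xi+\tfrac\eps2)(j+1)^4\big).
\]
Since $(j\pm1)^4\sim\log^2x$ and $g$ is nondecreasing, the theorem
follows.
\end{proof}

\end{document}
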